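\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dI}{d^{\rm I}}
\newcommand{\vertiii}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
\right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}

\title{A short proof of the averaging principle\\ for rough slow-fast systems of level 3}
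\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inahama proved a strong averaging principle for slow-fast systems whose slow
component is driven by a random rough path of level 3. We give a short proof of
his theorem in full generality. One variation-of-constants formula in the free
nilpotent group constructs the mixed driving rough path and also reduces
equations with a Lipschitz drift to equations without drift. A covariance
estimate then takes the place of Khas'minski\u{\i}'s time discretization.
The two noises need not be independent.
\end{abstract}

\section{Introduction}

Consider the following pair of It\^o stochastic differential equations (SDEs),
driven by independent Brownian motions (BMs) $b$ and $w$:
\[
\left\{
\begin{array}{lll}
dX^\ve_t &=& f(X^\ve_t,Y^\ve_t)\,dt+\sigma(X^\ve_t)\,db_t,\\[2pt]
dY^\ve_t &=& \ve^{-1}g(X^\ve_t,Y^\ve_t)\,dt+\ve^{-1/2}h(X^\ve_t,Y^\ve_t)\,dw_t .
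\end{array}
\right.
\]
For small $\ve$, the fast component $Y^\ve$ approaches a local equilibrium before
the slow component $X^\ve$ has moved appreciably. One therefore expects
$X^\ve$ to be close to the solution of the equation in which $f(x,\cdot)$ is
replaced by its equilibrium mean. This is the averaging principle of
Khas'minski\u{\i} \cite{khas}; see also \cite[Chapter 7]{fw}.

If $b$ is replaced by a random rough path (RP), the system becomes a system of
rough differential equations (RDEs). For RPs of level 2, averaging was proved by
Pei, Inahama and Xu \cite{pix} and, more generally, by Inahama \cite{ina2}.
Li, Li, Pei and Xu \cite{llpx} recently treated level 2 by means of rough SDEs
and time discretization. In the Young regime, Hairer and Li \cite{hl} allowed
$\sigma$ to depend on the fast variable, and Long \cite{long} obtained a rate
from a Poisson equation for smoother coefficients.

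The case of level 3, which covers fractional BM with Hurst parameter in
$(1/4,1/3]$, is due to Inahama \cite{ina3}. His proof, the only one we know of,
has three parts. The first develops controlled path estimates for RDEs with
drift. The second constructs the mixed RP from anisotropic RPs \cite{gyur}, an
anisotropic Kolmogorov criterion and piecewise linear approximations. The third
is Khas'minski\u{\i}'s discretization, for whose estimates it refers to \cite{ina2}.

Our purpose is to give a short proof of this theorem. We replace the first two
parts by one formula. To adjoin a path $A$ to a RP $\Theta$, solve the linear equation
\begin{equation}\label{eq.idea}
d\Gamma_t=\Gamma_t\,(\Theta_{0,t}\,dA_t\,\Theta_{0,t}^{-1}),\qquad \Gamma_0=1,
\end{equation}
in the truncated tensor algebra and form the product $\Gamma_t\Theta_{0,t}$.
There is no integration against $\Theta$ here, and Chen's relation and the
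shuffle relations hold automatically. If $A$ is a BM, we get the mixed RP.
If $A$ is the integrated drift, we get all the estimates we need for RDEs with
drift. We replace the third part by a bound on the covariance of the averaging
error at two times. It follows from one contraction inequality, which also gives
the required properties of the frozen SDE. The only substantial result we take
from RP theory is Lyons' theorem for RDEs without drift
(Theorem \ref{thm.lyons}). No result of \cite{ina2,ina3} is used.

Several ingredients have precedents. Variation of constants is classical; a
version for semimartingale signatures is in \cite{ars}. Making the drift a
component of the driver is the Young pairing method of
\cite[Section 9.4 and Chapter 12]{fv}. The second level of the mixed RP goes
back to Diehl, Oberhauser and Riedel \cite{dor}. From \cite{ina2,ina3} we keep
the reduction to a H\"older bound on the integrated drift error, and the
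identification of the fast equation through Riemann sums. Freezing the slow
variable is Khas'minski\u{\i}'s idea, and conditional expectations of the error
are also central in \cite{hl}. Our contribution is the use of \eqref{eq.idea}
for both noise and drift, and the resulting shorter argument.

Section \ref{sec.main} contains the assumptions and the theorem.
Section \ref{sec.rde} is deterministic and deals with RDEs with drift.
The mixed RP is constructed in Section \ref{sec.driving}.
In Section \ref{sec.SF} we solve the slow-fast system and prove the theorem.

\bigskip\noindent
{\bf Notation:}
We fix $T>0$ and write $\triangle_T=\{(s,t)\mid 0\le s\le t\le T\}$.
All vector spaces are Euclidean, and matrices carry the Hilbert--Schmidt norm.
\begin{itemize}
\item
For a path $\varphi$ we put $\varphi^1_{s,t}=\varphi_t-\varphi_s$. For a
two-parameter function $\eta$ we put
$\|\eta\|_{\gamma,[a,b]}=\sup_{a\le s<t\le b}|\eta_{s,t}|/(t-s)^\gamma$, and
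$\|\varphi\|_{\gamma,[a,b]}$ means $\|\varphi^1\|_{\gamma,[a,b]}$. The interval is
omitted if it is $[0,T]$. Thus $\|\varphi\|_1$ is the Lipschitz seminorm.
We write $\eta_{s,t}=O((t-s)^\gamma)$ if $\|\eta\|_\gamma<\infty$.
\item
$C^4_{\rm b}$ is the class of $C^4$ maps that are bounded together with their
derivatives up to order four.
\item
Products in $T^3(\cV)=\bigoplus_{i=0}^3\cV^{\otimes i}$ are usually written
without $\otimes$, and $a^i$ is the level-$i$ component of $a$. The Lie algebra
generated by $\cV$ in $T^3(\cV)$ is $\mathfrak g(\cV)$, and
$G(\cV)=\exp\mathfrak g(\cV)$ is the free nilpotent group of step 3.
Conjugation by an element of $G(\cV)$ preserves $\mathfrak g(\cV)$.
\item
For $\alpha\in(1/4,1/3)$, an $\alpha$-RP is a continuous map
$\Theta\colon\triangle_T\to G(\cV)$ that satisfies Chen's relation
$\Theta_{s,t}=\Theta_{s,u}\Theta_{u,t}$ and
$\vertiii{\Theta}_\alpha:=\sum_{i=1}^3\|\Theta^i\|_{i\alpha}^{1/i}<\infty$.
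Since $a^{-1}=\sum_{k=0}^3(1-a)^k$ on $G(\cV)$, we have
$|(\Theta_{s,t}^{-1})^i|\le C\vertiii{\Theta}_\alpha^i(t-s)^{i\alpha}$.
\item
$G\Omega_\alpha(\cV)$ is the geometric RP space, that is, the closure of the
natural lifts of Lipschitz paths for the distance
$\sum_i\|\Theta^i-\tilde\Theta^i\|_{i\alpha}$. Its elements are $\alpha$-RPs.
Conversely, every $\alpha$-RP lies in $G\Omega_{\alpha'}(\cV)$ for
$1/4<\alpha'<\alpha$ \cite[Corollary 8.24]{fv}.
\end{itemize}

\section{Assumptions and main result}\label{sec.main}

For $\ve\in(0,1]$ and a deterministic point $(x_0,y_0)\in\R^m\times\R^n$, we
study the system
\begin{equation}\label{eq.SF}
\left\{
\begin{array}{lll}
X^\ve_t&=&x_0+\int_0^t f(X^\ve_s,Y^\ve_s)\,ds+\int_0^t\sigma(X^\ve_s)\,dB_s,\\[3pt]
Y^\ve_t&=&y_0+\ve^{-1}\int_0^t g(X^\ve_s,Y^\ve_s)\,ds
+\ve^{-1/2}\int_0^t h(X^\ve_s,Y^\ve_s)\,dW_s
\end{array}
\right.
\end{equation}
on $[0,T]$. It is a single RDE driven by the mixed RP of
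Definition \ref{def.mixed}. Throughout,
$\sigma\colon\R^m\to L(\R^d,\R^m)$ and $h\colon\R^{m+n}\to L(\R^e,\R^n)$ are
$C^4$, while $f\colon\R^{m+n}\to\R^m$ and $g\colon\R^{m+n}\to\R^n$ are locally
Lipschitz. With $h_j$ the $j$th column of $h$, put
\[
\tilde g=g+\frac12\sum_{j=1}^e(\nabla_yh_j)\,h_j .
\]
Our hypotheses on the coefficients are those of \cite{ina3}.

\medskip\noindent
{\bf (H1)} $\sigma\in C^4_{\rm b}$.

\smallskip\noindent
{\bf (H2)} $f$ is a bounded Lipschitz map.

\smallskip\noindent
{\bf (H3)} $h$ is Lipschitz on $\R^{m+n}$.

\smallskip\noindent
{\bf (H4)} $\tilde g$ is Lipschitz on $\R^{m+n}$.

\smallskip\noindent
{\bf (H5)} For some $\gamma_1,C>0$ and all $x,y$,
\[
2\langle y,\tilde g(x,y)\rangle+|h(x,y)|^2\le-\gamma_1|y|^2+C(|x|^2+1).
\]

\noindent
{\bf (H6)} For some $\gamma_2>0$ and all $x,y,y'$,
\[
2\langle y-y',\tilde g(x,y)-\tilde g(x,y')\rangle+|h(x,y)-h(x,y')|^2
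\le-\gamma_2|y-y'|^2 .
\]

Fix $\alpha_0\in(1/4,1/3]$ and a filtered probability space
$(\Omega,\cF,\PP;\{\cF_t\})$ satisfying the usual conditions. Let $w$ be an
$e$-dimensional $\{\cF_t\}$-BM with Stratonovich lift $(W^1,W^2)$. Let $B$ be a
random element of $G\Omega_\alpha(\R^d)$ for every $\alpha\in(1/4,\alpha_0)$,
such that each $B_{s,t}$ is $\cF_t$-measurable. We assume:

\medskip\noindent
{\bf (A)} $\vertiii{B}_\alpha$ has moments of all orders for each
$\alpha\in(1/4,\alpha_0)$.

\medskip
Writing $\dI w$ for It\^o integration, we define the frozen SDE by
\[
Y^{x,y}_t=y+\int_0^t\tilde g(x,Y^{x,y}_s)\,ds+\int_0^th(x,Y^{x,y}_s)\,\dI w_s,
\qquad t\ge0,
\]
where any realization of BM may be used. By Lemma \ref{lem.frozen} below, its
semigroup $(P^x_t)$ has exactly one invariant probability measure $\mu^x$.
With $\bar f(x)=\int f(x,y)\,\mu^x(dy)$, the averaged RDE is
\begin{equation}\label{eq.av}
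\bar X_t=x_0+\int_0^t\bar f(\bar X_s)\,ds+\int_0^t\sigma(\bar X_s)\,dB_s .
\end{equation}

The following is \cite[Theorem 2.1]{ina3}, together with the well-posedness
that its statement presupposes.

\begin{theorem}\label{thm.main}
Under {\bf (A)} and {\bf (H1)}--{\bf (H6)}, each of the equations \eqref{eq.SF}
and \eqref{eq.av} almost surely has a unique solution on $[0,T]$. For all
$p\in[1,\infty)$ and $\beta\in(1/4,\alpha_0)$,
\[
\lim_{\ve\searrow0}\E\bigl[\|X^\ve-\bar X\|_\beta^p\bigr]=0 .
\]
\end{theorem}

\begin{remark}
In \cite{ina3}, $B$ and $w$ are also assumed to be independent. With the mixed RP
defined through It\^o integrals, as it is there, we only need $B$ to be adapted.
\end{remark}

\begin{example}
The canonical lift of a fractional BM with Hurst parameter $H\in(1/4,1/3]$
satisfies {\bf (A)} with $\alpha_0=H$; see \cite[Chapter 15]{fv}.
\end{example}

\section{Rough differential equations of level 3 with drift}\label{sec.rde}

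In this section $\alpha\in(1/4,1/3)$ and $\Theta$ is a deterministic $\alpha$-RP
over $\cV_1$. Constants $C$ depend only on $\alpha$, $T$, the coefficients of the
equation, and the number $L$ appearing below. Constants $K$ may depend in
addition on an upper bound for the norms of the driving RPs.

\subsection{Solutions and Lyons' theorem}

Let $V=(V_i)$ be $C^4$ vector fields on $\R^k$, indexed by a basis of $\cV_1$
and viewed as differential operators. For $z\in\R^k$ and $a\in T^3(\cV_1)$ put
\[
\cE_V(z,a)=\sum_{r=1}^3\sum_{i_1,\dots,i_r}
(V_{i_1}\cdots V_{i_r}{\rm Id})(z)\,a^{r,i_1\dots i_r}.
\]
We use Davie's formulation \cite{davie} of an RDE.

\begin{definition}\label{def.sol}
Let $A$ be a Lipschitz path in $\R^k$. A continuous path $Z$ solves
$dZ=dA+V(Z)\,d\Theta$ if, for some $\kappa>1$,
\begin{equation}\label{eq.davie}
Z^1_{s,t}=A^1_{s,t}+\cE_V(Z_s,\Theta_{s,t})+O((t-s)^\kappa).
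\end{equation}
A drift term $F(Z)\,dt$ stands for $dA$ with $A=\int_0^\cdot F(Z_u)\,du$.
\end{definition}

This agrees with the controlled path formulation in \cite{ina3}. Indeed,
$\cE_V(Z_s,\Theta_{s,t})$ is the summand of the compensated Riemann sums defining
$\int V(Z)\,d\Theta$, so a controlled solution satisfies \eqref{eq.davie} by the
sewing lemma. Conversely, \eqref{eq.davie} and Taylor's formula show that
$(Z,V(Z),\nabla V\cdot V(Z))$ is a controlled path, and summing \eqref{eq.davie}
over fine partitions gives the integral equation.

We recall the basic theorem of Lyons \cite{lyons}. For the form below, see
\cite[Theorem 10.14, Corollary 10.15 and Theorem 10.26]{fv}; for existence and
uniqueness among controlled paths, see \cite{bg}.

\begin{theorem}\label{thm.lyons}
Let $V\in C^4_{\rm b}$ and $z\in\R^k$. The equation $dZ=V(Z)\,d\Theta$, $Z_0=z$,
has a unique solution, and $\|Z\|_\alpha\le C(1+\vertiii{\Theta}_\alpha)^{1/\alpha}$.
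If $\tilde Z$ is the solution from $z$ driven by another $\alpha$-RP
$\tilde\Theta$, then
\[
\|Z-\tilde Z\|_{\alpha,[0,t]}
\le K\sum_{i=1}^3\|\Theta^i-\tilde\Theta^i\|_{i\alpha,[0,t]},\qquad t\in(0,T].
\]
\end{theorem}

\subsection{Adjoining a Lipschitz path to a rough path}

Let $A$ be a Lipschitz path in $\cV_2$ and let $\cV=\cV_1\oplus\cV_2$.
Working in $T^3(\cV)$, define
\begin{equation}\label{eq.pair}
N_t=\int_0^t\Theta_{0,u}\,dA_u\,\Theta_{0,u}^{-1},\qquad
\Gamma_t=1+\int_0^t\Gamma_u\,dN_u,\qquad
\Pi_t=\Gamma_t\Theta_{0,t},
\end{equation}
and $\Pi_{s,t}=\Pi_s^{-1}\Pi_t$. The path $N$ lies in $\mathfrak g(\cV)$, so
$\Gamma$ solves an equation along left-invariant vector fields and stays in
$G(\cV)$. Thus $\Pi$ is continuous and $G(\cV)$-valued, and it satisfies Chen's
relation. (If $\Theta$ is the natural lift of a smooth path $x$, then
$d\Pi=\Pi\,(dx+dA)$, so $\Pi$ is the natural lift of $(x,A)$.)

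\begin{lemma}\label{lem.pair}
Let $\Pi,\tilde\Pi$ correspond to paths $A,\tilde A$ with
$\|A\|_1,\|\tilde A\|_1\le L$. Then $\Pi$ is an $\alpha$-RP with
$\vertiii{\Pi}_\alpha\le C(1+\vertiii{\Theta}_\alpha)$, and
\begin{align}
\Pi_{s,t}&=\Theta_{s,t}+A^1_{s,t}+O((t-s)^{1+\alpha}),\label{eq.pair1}\\
|\Pi_{s,t}-\tilde\Pi_{s,t}|&\le K\|A-\tilde A\|_{3\alpha,[s,t]}\,(t-s)^{3\alpha}.
\label{eq.pair2}
\end{align}
\end{lemma}

\begin{proof}
The Lipschitz path $\Pi_u\tilde\Pi_u^{-1}=\Gamma_u\tilde\Gamma_u^{-1}$ has
differential
\[
\Gamma_u\,d(N-\tilde N)_u\,\tilde\Gamma_u^{-1}
=\Pi_u\,d(A-\tilde A)_u\,\tilde\Pi_u^{-1}.
\]
Integrate over $[s,t]$, and multiply by $\Pi_s^{-1}$ on the left and by
$\tilde\Pi_t$ on the right. This gives Duhamel's formula
\begin{equation}\label{eq.duhamel}
\Pi_{s,t}-\tilde\Pi_{s,t}=\int_s^t\Pi_{s,u}\,d(A-\tilde A)_u\,\tilde\Pi_{u,t}.
\end{equation}

First take $\tilde A=0$, so that $\tilde\Pi=\Theta$. Level 1 of the integral is
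$A^1_{s,t}$, and level $i$ involves only $\Pi^j_{s,u}$ and $\Theta^{l}_{u,t}$ with
$j+l=i-1$. With $R=1+\vertiii{\Theta}_\alpha$, induction on $i=1,2,3$ gives
\[
|\Pi^i_{s,t}-\Theta^i_{s,t}|\le CR^{i-1}(t-s)^{1+(i-1)\alpha},\qquad
|\Pi^i_{s,t}|\le CR^i(t-s)^{i\alpha}.
\]
This proves the norm bound and \eqref{eq.pair1}.

Now let $\tilde A$ be general. By the norm bound and Chen's relation,
$u\mapsto\Pi_{s,u}$ and $u\mapsto\tilde\Pi_{u,t}$ have supremum and
$\alpha$-H\"older norms at most $K$. Since $\alpha+3\alpha>1$, we have Young's inequality
\[
\Bigl|\int_s^t\phi\,d\psi\Bigr|
\le C\bigl(|\phi_s|+\|\phi\|_{\alpha,[s,t]}\bigr)\|\psi\|_{3\alpha,[s,t]}(t-s)^{3\alpha}.
\]
Applied to \eqref{eq.duhamel}, it gives \eqref{eq.pair2}.
\end{proof}

\subsection{Equations with a bounded Lipschitz drift}

Fix $V\in C^4_{\rm b}$ and an initial value $z\in\R^k$.

\begin{lemma}\label{lem.Phi}
For every Lipschitz path $A$ in $\R^k$, the equation $dZ=dA+V(Z)\,d\Theta$ has a
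unique solution $\Phi(A)$. If $\|A\|_1,\|\tilde A\|_1\le L$ and $t\in(0,T]$, then
\[
\|\Phi(A)\|_\alpha\le C(1+\vertiii{\Theta}_\alpha)^{1/\alpha},\qquad
\|\Phi(A)-\Phi(\tilde A)\|_{\alpha,[0,t]}\le K\|A-\tilde A\|_{3\alpha,[0,t]}.
\]
\end{lemma}

\begin{proof}
Take $\cV_2=\R^k$, and let $\hat V$ consist of $V$ and the $k$ constant
coordinate fields. The map $\cE_{\hat V}(y,\cdot)$ is linear with bounded
coefficients. Hence \eqref{eq.pair1} gives, uniformly in $y\in\R^k$,
\[
\cE_{\hat V}(y,\Pi_{s,t})=A^1_{s,t}+\cE_V(y,\Theta_{s,t})+O((t-s)^{1+\alpha}).
\]
So our equation has the same solutions as $dZ=\hat V(Z)\,d\Pi$.
All the assertions now follow from Theorem \ref{thm.lyons} and Lemma \ref{lem.pair}.
\end{proof}

\begin{proposition}\label{prop.drift}
Let $F\colon\R^k\to\R^k$ be bounded and Lipschitz. Then
$dZ=F(Z)\,dt+V(Z)\,d\Theta$ has a unique solution. If $\|M\|_1\le L$ and $Z'$
solves $dZ'=dM+F(Z')\,dt+V(Z')\,d\Theta$ with the same initial value, then
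\[
\|Z'-Z\|_\alpha\le K\|M\|_{3\alpha}.
\]
\end{proposition}

\begin{proof}
For a continuous path $U$ put $\Psi_M(U)=\Phi(M+\int_0^\cdot F(U_u)\,du)$.
The two equations say that $Z=\Psi_0(Z)$ and $Z'=\Psi_M(Z')$.
Let $r=1/(1-3\alpha)$. H\"older's inequality gives
$\|\int_0^\cdot v_u\,du\|^r_{3\alpha,[0,t]}\le\int_0^t|v_u|^r\,du$.
By Lemma \ref{lem.Phi}, therefore,
\begin{equation}\label{eq.gron}
\|\Psi_M(U')-\Psi_0(U)\|^r_{\alpha,[0,t]}
\le K\|M\|^r_{3\alpha}+K\int_0^t|U'_u-U_u|^r\,du .
\end{equation}
On paths starting at $0$, the supremum norm on $[0,t]$ is at most
$T^\alpha\|\cdot\|_{\alpha,[0,t]}$. Iterating \eqref{eq.gron} with $M=0$, we see
that some power of $\Psi_0$ is a strict contraction for the supremum norm. This
gives existence and uniqueness. The estimate follows from \eqref{eq.gron} with
$(U,U')=(Z,Z')$ and Gronwall's lemma.
\end{proof}

The solution is the limit of Picard iterates, and on $[0,t]$ these are measurable
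functions of $\Theta|_{\triangle_t}$. Hence an adapted random RP has an adapted solution.

\section{Driving rough path of the slow-fast system}\label{sec.driving}

From now on $\cV_1=\R^d$, $\cV_2=\R^e$, $\cV=\cV_1\oplus\cV_2$ and
$\alpha\in(1/4,\alpha_0)$. Constants $C$ may also depend on the moments in
{\bf (A)} and on the starting point. Let $\pi$ be the projection of
$\cV^{\otimes3}$ that annihilates $\cV_1^{\otimes3}$ and fixes the other seven
blocks. The driver used in \cite{ina3} is the following.

\begin{definition}\label{def.mixed}
The mixed RP is a continuous process $\Xi=(1,\Xi^1,\Xi^2,\Xi^3)$ on $\triangle_T$
such that, for each $(s,t)$, almost surely
\begin{align}
\Xi^1_{s,t}&=B^1_{s,t}+W^1_{s,t},\label{eq.Xi1}\\
\Xi^2_{s,t}&=B^2_{s,t}+W^2_{s,t}+\int_s^tB^1_{s,u}\otimes\dI w_u
+\Bigl(W^1_{s,t}\otimes B^1_{s,t}-\int_s^t\dI w_u\otimes B^1_{s,u}\Bigr),
\label{eq.Xi2}\\
\Xi^3_{s,t}&=B^3_{s,t}+\lim_{|\cP|\searrow0}\sum_l\pi\bigl(
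\Xi^1_{s,t_{l-1}}\otimes\Xi^2_{t_{l-1},t_l}
+\Xi^2_{s,t_{l-1}}\otimes\Xi^1_{t_{l-1},t_l}\bigr).\label{eq.Xi3}
\end{align}
The limit is taken in probability, over partitions $\cP=\{t_l\}$ of $[s,t]$ whose
mesh $|\cP|$ tends to zero.
\end{definition}

These conditions determine $\Xi$ up to indistinguishability. In particular, it
makes no difference that \cite{ina3} takes the limit in \eqref{eq.Xi3} pathwise.

\begin{proposition}\label{prop.mixed}
Under {\bf (A)} the mixed RP exists, is adapted, and belongs to
$G\Omega_\alpha(\cV)$ almost surely. For $q\in[2,\infty)$ and $i=1,2,3$,
\begin{equation}\label{eq.mom}
\|\Xi^i_{s,t}-B^i_{s,t}\|_{L^q}\le C_q(t-s)^{\frac12+(i-1)\alpha},
\qquad(s,t)\in\triangle_T .
\end{equation}
\end{proposition}

\begin{proof}
We repeat \eqref{eq.pair} with $w$ in place of $A$:
\[
N_t=\int_0^tB_{0,u}\,\dI w_u\,B_{0,u}^{-1},\qquad
\Gamma_t=1+\int_0^t\Gamma_u\circ dN_u,\qquad \Pi_t=\Gamma_tB_{0,t},
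\]
and set $\Xi_{s,t}=\Pi_s^{-1}\Pi_t$. Here $N$ is a continuous martingale in
$\mathfrak g(\cV)$, so the solution $\Gamma$ of the Stratonovich equation stays in
$G(\cV)$. Thus $\Xi$ is continuous, adapted and $G(\cV)$-valued, and it satisfies
Chen's relation.

Let $Q=\sum_j{\bf e}_j\otimes{\bf e}_j$, where $({\bf e}_j)$ is the standard basis
of $\cV_2$. In It\^o form,
$d\Gamma_u=\Pi_u(\dI w_u+\frac12Q\,du)B_{0,u}^{-1}$. Integrate over $[s,t]$, and
multiply by the $\cF_s$-measurable factors $\Pi_s^{-1}$ on the left and $B_{0,s}$
on the right. The left side becomes $\Xi_{s,t}B_{s,t}^{-1}-1$, so
\begin{equation}\label{eq.J}
\Xi_{s,t}=B_{s,t}+J_{s,t}B_{s,t},\qquad
J_{s,t}:=\int_s^t\Xi_{s,u}\bigl(\dI w_u+\tfrac12Q\,du\bigr)B_{s,u}^{-1}.
\end{equation}

We prove \eqref{eq.mom} for all $q$ by induction on $i$. By {\bf (A)}, level $j$
of $B_{s,u}^{\pm1}$ has $L^q$-norm at most $C_q(u-s)^{j\alpha}$. By the induction
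hypothesis, so does $\Xi^j_{s,u}$ for $j<i$. Let $1\le k\le i$. By H\"older's
inequality, the integrand of $\dI w_u$ in $J^k_{s,t}$ has $L^q$-norm at most
$C_q(t-s)^{(k-1)\alpha}$. The integrand of $du$, present only if $k\ge2$, has
$L^q$-norm at most $C_q(t-s)^{(k-2)\alpha}$. As $\alpha<1/2$, the inequalities of
Burkholder and Minkowski give
$\|J^k_{s,t}\|_{L^q}\le C_q(t-s)^{1/2+(k-1)\alpha}$.
Now \eqref{eq.mom} follows from $\Xi^i-B^i=\sum_{k=1}^iJ^kB^{i-k}$.

The Carnot--Carath\'eodory distance $\rho$ on $G(\cV)$ satisfies
$\rho(\Pi_s,\Pi_t)\asymp\sum_i|\Xi^i_{s,t}|^{1/i}$ \cite[Chapter 7]{fv}.
Hence $\|\rho(\Pi_s,\Pi_t)\|_{L^q}\le C_q(t-s)^\alpha$ for all $q$. By the ordinary
Kolmogorov criterion, $\Pi$ is almost surely H\"older continuous for $\rho$ of
every order less than $\alpha$. Since $\alpha<\alpha_0$ is arbitrary, $\Xi$ is an
$\alpha$-RP for every such $\alpha$, and therefore lies in each $G\Omega_\alpha(\cV)$.

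It remains to check Definition \ref{def.mixed}. The first two levels of
\eqref{eq.J} are \eqref{eq.Xi1} and
\begin{equation}\label{eq.level2}
\Xi^2_{s,t}=B^2_{s,t}+\int_s^t\Xi^1_{s,u}\otimes\dI w_u+\tfrac12(t-s)Q
+W^1_{s,t}\otimes B^1_{s,t}-\int_s^t\dI w_u\otimes B^1_{s,u},
\end{equation}
which is \eqref{eq.Xi2}. Every term of $J_{s,t}B_{s,t}$ contains a factor from
$\cV_2$, so $\Xi^3-B^3=\pi\Xi^3$. By Chen's relation, $\pi\Xi^3_{s,t}$ differs from
the sum in \eqref{eq.Xi3} by $\sum_l(\Xi^3-B^3)_{t_{l-1},t_l}$. This tends to zero
in $L^2$ by \eqref{eq.mom}, because $\frac12+2\alpha>1$.
\end{proof}

\section{Slow-fast system and averaging}\label{sec.SF}

In this section we assume {\bf (A)}, {\bf (H1)} and {\bf (H2)}. Introduce the
following vector fields on $\R^m\times\R^n$, where $1\le i\le d$, $1\le j\le e$,
and $\sigma_i$ is the $i$th column of $\sigma$:
\[
F=(f,\ve^{-1}g),\qquad V_i=(\sigma_i(x),0),\qquad V_{d+j}=(0,\ve^{-1/2}h_j(x,y)).
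\]
The system \eqref{eq.SF} is the RDE $dZ=F(Z)\,dt+V(Z)\,d\Xi$ for
$Z=(X,Y)=(X^\ve,Y^\ve)$. We often omit the superscript $\ve$.

\subsection{Global solutions}

\begin{lemma}\label{lem.ito}
Suppose that $g$ is bounded and Lipschitz and that $h\in C^4_{\rm b}$. Then
\eqref{eq.SF} has a unique solution. It is adapted and satisfies
\begin{align}
dX_t&=f(X_t,Y_t)\,dt+\sigma(X_t)\,dB_t,\label{eq.slow}\\
dY_t&=\ve^{-1}\tilde g(X_t,Y_t)\,dt+\ve^{-1/2}h(X_t,Y_t)\,\dI w_t,\label{eq.fast}
\end{align}
where \eqref{eq.slow} is an RDE driven by $B$ and \eqref{eq.fast} is an It\^o equation.
\end{lemma}

\begin{proof}
Proposition \ref{prop.drift} provides the unique adapted solution. The fields
$V_1,\dots,V_d$ map functions of $x$ to functions of $x$, and the other fields
annihilate such functions. So $V_{i_1}\cdots V_{i_r}x=0$ unless all indices are at
most $d$. Thus the $x$-component of $\cE_V(Z_s,\Xi_{s,t})$ is
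$\cE_\sigma(X_s,B_{s,t})$, which proves \eqref{eq.slow}.

Next, $V_{i_1}\cdots V_{i_r}y=0$ unless $i_r>d$. By \eqref{eq.level2}, the
$y$-component of \eqref{eq.davie} therefore reads
\begin{align*}
Y^1_{s,t}={}&\ve^{-1}\int_s^tg(Z_u)\,du+\ve^{-1/2}h(Z_s)W^1_{s,t}
+\ve^{-1}(\tilde g-g)(Z_s)\,(t-s)\\
&+\sum_{i=1}^{d+e}\sum_{j=1}^e(V_iV_{d+j}y)(Z_s)\int_s^t\Xi^{1,i}_{s,u}\,\dI w^j_u
+R_{s,t},
\end{align*}
where $|R_{s,t}|\le C_\ve|\Xi^3_{s,t}-B^3_{s,t}|+O((t-s)^\kappa)$ almost surely.
Sum this identity over a partition $\cP$ of $[0,t]$ and let $|\cP|\searrow0$.
The remainders contribute a sum that tends to zero in probability, by
\eqref{eq.mom}. The double sums combine into one It\^o integral, whose integrand
has $L^2$-norm at most $C_\ve|\cP|^\alpha$, so this contribution also tends to zero.
The first three terms converge in probability to the integrals in \eqref{eq.fast}.
\end{proof}

\begin{proposition}\label{prop.global}
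For general $g$ and $h$ satisfying {\bf (H5)}, the system \eqref{eq.SF} almost
surely has a unique solution on $[0,T]$. It is adapted and satisfies
\eqref{eq.slow} and \eqref{eq.fast}. With $C$ independent of $\ve$,
\begin{equation}\label{eq.apriori}
\|X^\ve\|_\alpha\le\Lambda:=C(1+\vertiii{B}_\alpha)^{1/\alpha},\qquad
\sup_{t\le T}\E[|Y^\ve_t|^2]\le C .
\end{equation}
\end{proposition}

\begin{proof}
For an integer $k>|(x_0,y_0)|$, multiply $g$ and $h$ by a smooth compactly
supported function that equals $1$ on $\{|z|\le k+1\}$. Let $Z^k=(X^k,Y^k)$ solve
the modified system, and put $\tau_k=\inf\{t\mid|Z^k_t|\ge k\}\wedge T$. By
\eqref{eq.slow} and Lemma \ref{lem.Phi} with $L=\|f\|_\infty$, we have
$\|X^k\|_\alpha\le\Lambda$. On $[0,\tau_k]$, \eqref{eq.fast} holds for $Z^k$ with
the original coefficients. With $\lambda=\gamma_1/\ve$, It\^o's formula,
{\bf (H5)} and {\bf (A)} give
\begin{equation}\label{eq.lyap}
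\E\bigl[e^{\lambda(t\wedge\tau_k)}|Y^k_{t\wedge\tau_k}|^2\bigr]
\le|y_0|^2+\frac C\ve\int_0^te^{\lambda u}\,\E[1+|X^k_u|^2]\,du\le Ce^{\lambda t},
\end{equation}
where $C$ depends on neither $k$ nor $\ve$. Consequently
\[
k^2\,\PP(\|Z^k\|_\infty\ge k)\le\E[|Z^k_{\tau_k}|^2]\le Ce^{\lambda T}.
\]
By the Borel--Cantelli lemma, almost surely $\|Z^k\|_\infty<k$ for all large $k$,
and then $Z^k$ solves \eqref{eq.SF}. Conversely, any solution of \eqref{eq.SF} is
bounded, so it solves the modified system and equals $Z^k$ for all large $k$.
This proves existence and uniqueness. The solution inherits adaptedness,
\eqref{eq.slow}, \eqref{eq.fast} and the first bound from the $Z^k$. The second
bound follows from \eqref{eq.lyap} by Fatou's lemma.
\end{proof}

\subsection{Averaging}

We now assume all of {\bf (H1)}--{\bf (H6)} and put $c=\gamma_2/4$.
Constants $C$ do not depend on $\ve$. The next lemma holds on any filtered
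probability space carrying a BM.

\begin{lemma}\label{lem.contract}
Let $(\xi,\eta)$ and $(\xi',\eta')$ be continuous adapted processes on
$[s,t]\subset[0,\infty)$, each satisfying \eqref{eq.fast} in place of $(X,Y)$.
Then, with $C$ independent of $s$ and $t$,
\[
\|\eta_t-\eta'_t\|_{L^2}\le e^{-c(t-s)/\ve}\|\eta_s-\eta'_s\|_{L^2}
+C\sup_{s\le u\le t}\|\xi_u-\xi'_u\|_{L^2}.
\]
\end{lemma}

\begin{proof}
By {\bf (H3)}, {\bf (H4)} and {\bf (H6)},
\begin{align*}
&2\langle y-y',\tilde g(x,y)-\tilde g(x',y')\rangle+|h(x,y)-h(x',y')|^2\\
&\qquad\le-\gamma_2|y-y'|^2+C|x-x'||y-y'|+C|x-x'|^2
\le-2c|y-y'|^2+C|x-x'|^2 .
\end{align*}
Apply It\^o's formula to $e^{2c(u-s)/\ve}|\eta_u-\eta'_u|^2$, localize, and use
Fatou's lemma. We obtain
\[
\E[|\eta_t-\eta'_t|^2]\le e^{-2c(t-s)/\ve}\,\E[|\eta_s-\eta'_s|^2]
+\frac C\ve\int_s^te^{-2c(t-u)/\ve}\,\E[|\xi_u-\xi'_u|^2]\,du,
\]
and the claim follows.
\end{proof}

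\begin{lemma}\label{lem.frozen}
The semigroup $(P^x_t)$ has a unique invariant probability measure $\mu^x$.
The function $\bar f$ is Lipschitz, $\|\bar f\|_\infty\le\|f\|_\infty$, and
\begin{equation}\label{eq.mix}
\bigl|\E[f(x,Y^{x,y}_t)]-\bar f(x)\bigr|\le Ce^{-ct}(1+|x|+|y|).
\end{equation}
\end{lemma}

\begin{proof}
The probability measures on $\R^n$ with finite second moment form a complete
metric space under the Wasserstein distance $\cW_2$. Each $P^x_t$ preserves this
space, since the coefficients are Lipschitz. Lemma \ref{lem.contract}, with
$\ve=1$ and constant $\xi,\xi'$, gives
\[
\cW_2(\nu P^x_t,\nu'P^{x'}_t)\le e^{-ct}\cW_2(\nu,\nu')+C|x-x'| .
\]
For fixed $x$, the maps $\nu\mapsto\nu P^x_t$ with $t>0$ are thus commuting strict
contractions, and they have a common fixed point $\mu^x$. Taking
$(\nu,\nu')=(\mu^x,\mu^{x'})$ and letting $t\to\infty$, we get
$\cW_2(\mu^x,\mu^{x'})\le C|x-x'|$. Hence $\bar f$ is Lipschitz, and
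\[
\cW_2(\delta_yP^x_t,\mu^x)\le e^{-ct}\cW_2(\delta_y,\mu^x)\le Ce^{-ct}(1+|x|+|y|).
\]
This proves \eqref{eq.mix}. It also shows that $\delta_yP^x_t\to\mu^x$ weakly for
every $y$, so there is no other invariant probability measure. The bound on
$\|\bar f\|_\infty$ is clear.
\end{proof}

We define the averaging error by
\[
\varphi_t=f(X^\ve_t,Y^\ve_t)-\bar f(X^\ve_t),\qquad
M^\ve_t=\int_0^t\varphi_u\,du .
\]
Note that $|\varphi_t|\le L$ and $\|M^\ve\|_1\le L$ for $L=2\|f\|_\infty$.

\begin{lemma}\label{lem.error}
As $\ve\searrow0$, $\|M^\ve\|_{3\alpha}\to0$ in probability.
\end{lemma}

\begin{proof}
Let $\delta=\sqrt\ve$, $\delta\le t\le T$ and $s=t-\delta$. On $[s,t]$, let $\eta$
solve \eqref{eq.fast} with the slow variable frozen at $X_s$ and with
$\eta_s=Y_s$. By \eqref{eq.apriori}, {\bf (A)} and Lemma \ref{lem.contract},
\[
\|X_t-X_s\|_{L^2}+\|Y_t-\eta_t\|_{L^2}\le C\delta^\alpha .
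\]
So $\varphi_t$ is within $C\delta^\alpha$ of $f(X_s,\eta_t)-\bar f(X_s)$ in $L^2$.
By the Markov property and Brownian scaling, the law of $\eta_t$ given $\cF_s$ is
that of $Y^{x,y}_{\delta/\ve}$ at $(x,y)=(X_s,Y_s)$. Thus \eqref{eq.mix} and
\eqref{eq.apriori} give
\[
\bigl\|\E[\varphi_t\mid\cF_{t-\delta}]\bigr\|_{L^2}\le C(\delta^\alpha+e^{-c\delta/\ve}).
\]
If $u\le t-\delta$, then $\varphi_u$ is bounded and $\cF_{t-\delta}$-measurable, so
$|\E\langle\varphi_u,\varphi_t\rangle|$ obeys a bound of the same form. The pairs
with $t-\delta<u\le t$ have measure at most $T\delta$. Hence, for every $v\in[0,T]$,
\[
\E[|M^\ve_v|^2]=2\int_0^v\!\!\int_0^t\E\langle\varphi_u,\varphi_t\rangle\,du\,dt
\le C(\delta+\delta^\alpha+e^{-c\delta/\ve})\longrightarrow0 .
\]
Finally, for every integer $k\ge1$,
\[
\|M^\ve\|_\infty\le\max_{1\le j\le k}|M^\ve_{jT/k}|+\frac{LT}k,\qquad
\|M^\ve\|_{3\alpha}\le L^{3\alpha}(2\|M^\ve\|_\infty)^{1-3\alpha}.
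\]
Letting first $\ve\searrow0$ and then $k\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Take $\alpha=\beta$. The system \eqref{eq.SF} is well posed by
Proposition \ref{prop.global}, and \eqref{eq.av} is well posed by
Lemma \ref{lem.frozen} and Proposition \ref{prop.drift}. Equation \eqref{eq.slow}
can be written as
\[
dX^\ve=dM^\ve+\bar f(X^\ve)\,dt+\sigma(X^\ve)\,dB .
\]
On the event $\{\vertiii{B}_\beta\le R\}$, Proposition \ref{prop.drift} gives
$\|X^\ve-\bar X\|_\beta\le K_R\|M^\ve\|_{3\beta}$, where the constant $K_R$ does not
depend on $\ve$. Since $R$ is arbitrary, Lemma \ref{lem.error} shows that
$\|X^\ve-\bar X\|_\beta\to0$ in probability. By Lemma \ref{lem.Phi}, $\bar X$
satisfies the first bound in \eqref{eq.apriori} as well. Thus
$\|X^\ve-\bar X\|_\beta\le2\Lambda$, and $\Lambda\in L^p$ by {\bf (A)}.
The theorem follows by dominated convergence.
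\end{proof}

\end{document}
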